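\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\x}{\xi}
\newcommand{\s}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BN}{\mathbb B_N}
\newcommand{\SN}{\mathbb S_N}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}.}
\newcommand{\sect}[1]{\begin{center}{\bf #1}\end{center}}
\begin{document}

\begin{center}{\bf\large A Short Proof of the Half-Line Formulas for the Bose Gas\\[1ex]
and the Asymmetric Simple Exclusion Process}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{I. Introduction}

This paper gives short proofs of two formulas of Tracy and Widom \cite{TW} for $N$ particles on a half-line: (1) Green's function for the repulsive $\delta$-function Bose gas with a hard wall; and (2) the transition probability for the asymmetric simple exclusion process (ASEP) on the nonnegative integers. The second is the harder result and our main concern.

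Each formula is a sum of integrals over the group $\BN$ of signed permutations, and the difficulty is to evaluate the sum at time zero. For ASEP this is done in \cite{TW} in two parts. The terms from the symmetric group $\SN$ are handled by the theorem for the full line \cite{TW1}, which has a residue argument of its own. The other terms are reduced by two rounds of residues to lower-dimensional integrals, whose cancellation in pairs is checked in twenty cases.

Two recent papers give related formulas for a more general process in which particles enter at the boundary. De Gier, Mead, Remenik and Wheeler \cite{GMRW} use the backward equation and an orthogonality relation on nested contours, whose technical proof occupies a separate part of their paper. Garbali, Gazi, de Gier, Mead and Wheeler \cite{GGGMW}, in the work closest to ours, use the forward equation and obtain the initial condition from recurrence, vanishing and divisibility properties of the Bethe wave function.

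We evaluate the sum only where this is easy. Regard its value at time zero as a matrix $G(Y,X)$ indexed by the initial and final configurations. When $y_N>x_{N-1}$ one integration removes the last particle, so by induction $G$ agrees there with the identity matrix. We show that $G$ commutes with the generator, and a few lines then force agreement everywhere. The proof has a single residue estimate and no tables of cases. It does not use the theorem for the full line, which comes out as a by-product.

Several ingredients are borrowed. Writing the coefficients as ratios of one product goes back to Gaudin \cite{Ga} (see also \cite{HO}), and the resulting check of the boundary conditions by antisymmetry is standard; it appears in \cite{GGGMW}. Residues that integrate to zero because a Vandermonde factor removes their poles occur in \cite[Lemma 3.1]{TW1}, and a power count like ours in \cite[Proposition 2.1]{GGGMW}. The pairing of forward and backward eigenfunctions is the theme of \cite{BCPS}. For the Bose gas we use a support argument of Paley--Wiener type, in the spirit of \cite{HO}. What appears to be new is the deduction of the initial condition from commutation. It is a discrete relative of the propagation along characteristics familiar from the kernels of Gelfand and Levitan \cite{GL}.

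We now fix notation and prove the one algebraic fact common to both problems. An element of $\BN$ is a sequence $\s=(\s(1),\ldots,\s(N))$ of integers whose absolute values are a permutation of $1,\ldots,N$. Its {\it inversions} are those pairs $(a,b)=(\pm\s(i),\s(j))$, $i<j$, for which $a>b$.

The variables $z_1,\ldots,z_N$ will come with an involution, and $z_{-a}$ denotes the image of $z_a$. The group acts through $z_\s=(z_{\s(1)},\ldots,z_{\s(N)})$. For $1\le i<N$ let $T_i$ exchange $z_i$ and $z_{i+1}$, and let $T_0$ replace $z_1$ by $z_{-1}$. The {\it symmetrization} $\sum_{\s\in\BN}F(z_\s)$ of a function $F$ is invariant under $\BN$, and it is zero if $F$ is odd under one of the $T_i$.

\head{Lemma} Let $g$ and $h$ be nonzero rational functions with $h(z_a,z_b)=h(z_{-b},z_{-a})$, and put
\[C(z)=\prod_i g(z_i)\,\prod_{i<j}h(z_i,z_j)\,h(z_{-i},z_j).\]
Then $C/g(z_1)$ is invariant under $T_0$, the quotient $C/h(z_i,z_{i+1})$ is invariant under $T_i$, and
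\begin{equation}\label{ratio}
\frac{C(z_\s)}{C(z)}=\prod_{\s(i)<0}\frac{g(z_{\s(i)})}{g(z_{-\s(i)})}\ \prod_{{\rm inversions}\ (a,b)}\frac{h(z_a,z_b)}{h(z_b,z_a)}.
\end{equation}

\head{Proof} The factor $h(z_{-i},z_{i+1})$ is fixed by $T_i$, by hypothesis. All other factors of the two quotients are permuted by the respective maps.

Dividing $C(z_\s)$ by the right side of (\ref{ratio}) makes the index of every $g$ positive and puts the indices of every $h$ in increasing order. For $0<m<n$, exactly two $h$-factors have indices with absolute values $m$ and $n$, one with equal signs and one with opposite signs. In increasing order the first has indices $(m,n)$ or $(-n,-m)$, and the second $(-m,n)$ or $(-n,m)$. So they equal $h(z_m,z_n)$ and $h(z_{-m},z_n)$, and the result of the division is $C(z)$. \hfill$\Box$

\medskip
Sections II and III are independent of each other.

\sect{II. The Half-Line Bose Gas}

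Let $c>0$ and $W=\{x\in\R^N:0<x_1<\cdots<x_N\}$. For $y\in W$, Green's function solves $\ii\,\partial_t\Psi=-\sum_j\partial_j^2\Psi$ in $W$, with initial value $\delta(x-y)$ and boundary conditions
\begin{equation}\label{bosebc}
(\partial_{j+1}-\partial_j-c)\,\Psi=0\ \ \text{at }x_{j+1}=x_j,\qquad \Psi=0\ \ \text{at }x_1=0.
\end{equation}
Here the variables are $k_a$, with $k_{-a}=-k_a$, and we set
\[S(k)=-\frac{c-\ii k}{c+\ii k},\qquad A_\s=(-1)^{\#\{j:\,\s(j)<0\}}\prod_{{\rm inversions}\ (a,b)}S(k_a-k_b).\]

\head{Theorem 1} Green's function is, as a distribution in $y\in W$,
\[\Psi_y(x;t)=\sum_{\s\in\BN}\int_{\R^N}A_\s\,e^{\ii k_\s\cdot x-\ii k\cdot y-\ii t|k|^2}\,\frac{d^Nk}{(2\pi)^N}.\]

\head{Proof} Integrate against a test function $\ph(y)$ supported in $W$. The $k$-integrals then converge rapidly, and each satisfies the differential equation.

By the Lemma, with $g(k)=k$ and $h(k,k')=(c-\ii(k-k'))/(k'-k)$, the function $C(k)\sum_\s A_\s e^{\ii k_\s\cdot x}$ is the symmetrization of $C(k)\,e^{\ii k\cdot x}$. At $x_1=0$ the latter is odd under $T_0$. Applying $\partial_{j+1}-\partial_j-c$ to it changes the factor $h(k_j,k_{j+1})$ into $(c^2+(k_j-k_{j+1})^2)/(k_j-k_{j+1})$, so at $x_{j+1}=x_j$ the result is odd under $T_j$. This gives (\ref{bosebc}).

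For the initial condition, write $S(k)=\int e^{-\ii ks}\,d\nu(s)$, where $\nu$ is the measure $\delta_0-2c\,e^{-cs}ds$ on $[0,\infty)$. Let $e_a$ be the unit vectors, $e_{-a}=-e_a$, and $w=\sum_jx_j\,e_{\s(j)}$, where $x\in W$. By Fourier inversion the $\s$-term at $t=0$ is
\[\pm\int\ph\Big(w-\sum_\alpha s_\alpha\,\alpha\Big)\prod_\alpha d\nu(s_\alpha),\]
with one vector $\alpha=e_a-e_b$ for each inversion $(a,b)$. For the identity this is $\ph(x)$. In general suppose that $y=w-\sum s_\alpha\alpha$ lies in $W$. For an inversion $(a,b)=(\pm\s(i),\s(j))$ we have $\alpha\cdot w=\pm x_i-x_j<0$, while $\alpha\cdot y>0$ since $a>b$. Hence
\[|w-y|^2=\sum_\alpha s_\alpha\,\alpha\cdot(w-y)\le0.\]
So $w=y\in W$, which happens only for the identity. All other terms are therefore zero. \hfill$\Box$

\sect{III. The Half-Line ASEP}

A {\it configuration} is an integer vector $X$ with $0\le x_1<\cdots<x_N$. The process jumps from $X$ to $X+e_i$ at rate $p$ and to $X-e_i$ at rate $q=1-p$, whenever the result is a configuration. (The $e_i$ are the unit vectors.) Let $Q(Y,X)$ be the rate from $Y$ to $X$, with diagonal entries chosen so that the rows sum to zero. The rates are bounded, so the probability $\PP_Y(X;t)$ of going from $Y$ to $X$ in time $t$ is the $(Y,X)$ entry of $e^{tQ}$. Each row and column of $Q$ has finitely many nonzero entries, so the matrix products below involve only finite sums.

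Let $q\ne0$ and $\tau=p/q$. The variables are now $\x_a$, with $\x_{-a}=\tau/\x_a$. Put
\[f(\x,\x')=p+q\x\x'-\x,\qquad \ep(\x)=p/\x+q\x-1,\]
\[S(\x,\x')=-\frac{f(\x,\x')}{f(\x',\x)},\qquad r(\x)=-\frac{1-\x}{1-\tau/\x},\]
\[A_\s=\prod_{\s(i)<0}r(\x_{\s(i)})\prod_{{\rm inversions}\ (a,b)}S(\x_a,\x_b).\]

\head{Theorem 2} Let $\CC_1,\ldots,\CC_N$ be circles with center $1/(2q)$ whose radii are distinct, in any order, and larger than $\rho=1/(2q)+\sqrt\tau$. Then for all configurations $X$ and $Y$,\footnote{Circles are positively oriented, and each $d\x_a$ includes the factor $(2\pi\ii)^{-1}$. The exponent $-y_a-1$ is misprinted as $y_a-1$ in the statement in the May 2012 version of \cite{TW}; the proof there uses the correct one.}
\begin{equation}\label{main}
\PP_Y(X;t)=\sum_{\s\in\BN}\int_{\CC_1\times\cdots\times\CC_N}A_\s\prod_i\x_{\s(i)}^{x_i}\,\prod_a\Big(\x_a^{-y_a-1}e^{\ep(\x_a)t}\Big)\,d^N\x.
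\end{equation}

\head{Remark} The formula of \cite{TW} is the average of (\ref{main}) over the $N!$ ways of assigning the circles to the variables. Thus the average is not needed, just as it is not for the nested contours of \cite{GMRW}. When $p=0$ the integrand, here as in \cite{TW}, has a meaning only after powers of $p$ are cancelled. We take $p>0$ until the end of the proof.

\head{Proof} Write $\x^X=\prod_i\x_i^{x_i}$ and $E=\sum_a\ep(\x_a)$. For $X,Y\in\Z^N$ define
\[\Phi_X=\sum_{\s\in\BN}A_\s\,\x_\s^X,\qquad G(Y,X)=\int_{\CC_1\times\cdots\times\CC_N}\Phi_X\prod_a\x_a^{-y_a-1}\,d^N\x.\]
As a matrix, $G$ is indexed by configurations only. Apply the Lemma with
\[g(\x)=\frac{\x-1}{\x-\tau/\x},\qquad h(\x,\x')=\frac{f(\x,\x')}{\x'-\x}.\]
Its hypothesis holds because $f(\tau/\x',\tau/\x)=\tau f(\x,\x')/(\x\x')$. We find that $A_\s=C(\x_\s)/C(\x)$, so $C\Phi_X$ is the symmetrization of $C\x^X$ and in particular is invariant. With the first part of the Lemma this shows that
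\begin{align}
C/f(\x_i,\x_{i+1})\ \ \text{and}\ \ f(\x_i,\x_{i+1})\,\Phi_X&\quad\text{are odd under }T_i,\label{odd1}\\
C/(\x_1-1)\ \ \text{and}\ \ (\x_1-1)\,\Phi_X&\quad\text{are odd under }T_0.\label{odd0}
\end{align}

Next we locate the poles. Let $\Omega$ be the region $|\x-1/(2q)|>\rho$, and let $\x^*=1/q-\x$. The map $\x\mapsto\x^*$ preserves $\Omega$ and each $\CC_a$. In $\Omega$ we have $\x\ne1$ and $|\x|>\sqrt\tau$, so $f(\x_a,\x_b)=q(\tau-\x_a\x_b^*)$ has no zeros in $\Omega^2$. With $a,b>0$, the factors of $A_\s$ are of three kinds:
\begin{align}
r(\x_{-a})&=\frac{1-\tau/\x_a}{\x_a-1},\label{k1}\\
S(\x_a,\x_b)=S(\x_{-b},\x_{-a})&=-\frac{\tau-\x_a\x_b^*}{\tau-\x_b\x_a^*}\qquad(a>b),\label{k2}\\
S(\x_a,\x_{-b})&=\frac{\x_a\x_b-\tau}{p\,(\x_b-\x_a^*)}-1.\label{k3}
\end{align}
For variables in $\Omega$ the first two are analytic. The first is $O(\x_a^{-1})$ at infinity, and the second stays bounded when one or both variables tend to infinity. The third occurs exactly when $\pm a$ stands to the left of $-b$ in $\s$. It has a simple pole at $\x_b=\x_a^*$, and stays bounded when one variable tends to infinity with the other fixed.

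\head{Step 1. The forward equation} We claim that for each configuration $X$
\begin{equation}\label{forward}
E\,\Phi_X=\sum_Z\Phi_Z\,Q(Z,X).
\end{equation}
Since $\ep(\tau/\x)=\ep(\x)$, the left side equals
\[\sum_i\big(p\,\Phi_{X-e_i}-q\,\Phi_X\big)+\sum_i\big(q\,\Phi_{X+e_i}-p\,\Phi_X\big).\]
The right side consists of those summands for which $X\mp e_i$ is a configuration. The rest combine into
\[p\,\Phi_{X-e_{i+1}}+q\,\Phi_{X+e_i}-\Phi_X\ \ \text{if }x_{i+1}=x_i+1,\qquad p\,\Phi_{X-e_1}-q\,\Phi_X\ \ \text{if }x_1=0.\]
Multiplied by $C$, these are the symmetrizations of
\[C\,f(\x_{i+1},\x_i)\,\x^{X-e_{i+1}}\qquad\text{and}\qquad q\,C\,(\tau/\x_1-1)\,\x^X.\]
The first is odd under $T_i$ by (\ref{odd1}), and the second under $T_0$ by (\ref{odd0}). This proves (\ref{forward}).

Expanding $e^{tE}$ and using (\ref{forward}) repeatedly, we see that the right side of (\ref{main}) is the $(Y,X)$ entry of $\sum_n t^n\,GQ^n/n!$. So it suffices to prove that $G=I$.

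\head{Step 2. The radii do not matter} We claim that if $X$ is a configuration and $y_a+y_b\ge0$ for all $a\ne b$, then $G(Y,X)$ is independent of the radii, including their order. The hypothesis on $Y$ holds for every configuration, and still holds after one coordinate is changed by $\pm1$.

It is enough to change one radius at a time. Moving $\CC_b$ across $\CC_a$ produces the residue of the integrand at the simple pole $\x_b=\x_a^*$. Fix the remaining variables. We show that this residue is analytic for $\x_a\in\Omega$ and is $O(\x_a^{-2})$ at infinity, so that its integral over $\CC_a$ vanishes.

The function $\Phi_X\prod_{m<n}f(\x_m,\x_n)\,(\x_m+\x_n-1/q)$ is analytic in $\Omega^N$ by (\ref{k1})--(\ref{k3}), and antisymmetric by (\ref{odd1}). It is therefore divisible by $\prod_{m<n}(\x_n-\x_m)$. Since $f$ has no zeros there,
\[\Phi_X=H\,\prod_{m<n}\frac{\x_n-\x_m}{\x_n-\x_m^*}\]
with $H$ analytic in $\Omega^N$. For $m\ne a,b$ the two factors that join $\x_m$ to $\x_a$ and $\x_b$ have product
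\[\pm\frac{(\x_m-\x_a)(\x_m-\x_b)}{(\x_m-\x_a^*)(\x_m-\x_b^*)},\]
which is $\pm1$ when $\x_b=\x_a^*$. Hence the residue is analytic in $\Omega$.

For large $\x_a$ we estimate it term by term. The $\s$-term has the pole only if $\{a,b\}=\{|\s(i)|,|\s(j)|\}$ with $i<j$ and $\s(j)<0$. The singular factor (\ref{k3}) has residue $O(\x_a^2)$. At $\x_b=\x_a^*$ we also have
\[r(\x_{\s(j)})=O(\x_a^{-1}),\qquad \x_{\s(i)}^{x_i}\,\x_{\s(j)}^{x_j}=O(\x_a^{-1}),\qquad \x_a^{-y_a-1}\x_b^{-y_b-1}=O(\x_a^{-2}),\]
the second because $\pm x_i-x_j\le-1$. All other factors are bounded, so the product is $O(\x_a^{-2})$.

\head{Step 3. The backward equation} We claim that $GQ=QG$. By (\ref{forward}), the entry $(GQ)(Y,X)$ is obtained by inserting $E$ in the integral for $G(Y,X)$. So it equals
\[\sum_a p\,\big[G(Y+e_a,X)-G(Y,X)\big]+\sum_a q\,\big[G(Y-e_a,X)-G(Y,X)\big].\]
The summands for which $Y\pm e_a$ is a configuration add up to $(QG)(Y,X)$. We show that the others contribute nothing.

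If $y_{a+1}=y_a+1$, the two blocked jumps contribute
\[p\,G(Y+e_a,X)+q\,G(Y-e_{a+1},X)-G(Y,X).\]
The integrand here is $f(\x_a,\x_{a+1})\,\Phi_X$ times a monomial symmetric in $\x_a$ and $\x_{a+1}$. By (\ref{odd1}), exchanging the circles of these two variables changes the sign of the integral. By Step 2 it has no effect. So the integral is zero.

If $y_1=0$, the jump blocked by the wall contributes $q\,[G(Y-e_1,X)-G(Y,X)]$. Its $\x_1$-integral is $\int\psi\,d\x_1/\x_1$ with $\psi=(\x_1-1)\,\Phi_X$. By Step 2 we may take $\CC_1$ innermost. By (\ref{k1})--(\ref{k3}) the only possible poles of $\psi$ in $\x_1$ are the $\x_a^*$ with $a>1$, which lie outside $\CC_1$, together with $0$ and the $\tau/\x_a^*$, which lie inside the circle $|\x_1|=\sqrt\tau$. The integral is thus the mean of $\psi$ over that circle. There $T_0$ is the reflection $\x_1\mapsto\overline{\x_1}$, so the mean is zero by (\ref{odd0}).

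\head{Step 4. The initial condition} We prove that $D=G-I$ is zero by induction on $N$. First we show that
\begin{equation}\label{free}
D(Y,X)=0\quad\text{when }y_N>x_{N-1}.
\end{equation}
For $N=1$ the restriction is omitted, and this starts the induction.

Take $\CC_N$ outermost, so that no term of the integrand has a pole in $\x_N$ outside $\CC_N$. If $\s(i)=N$ with $i<N$, the $\s$-term is $O(\x_N^{x_i-y_N-1})$ at infinity. If $\s(i)=-N$ for some $i$, it is $O(\x_N^{-x_i-y_N-2})$. Both exponents are at most $-2$, so these terms integrate to zero. If $\s(N)=N$ then no inversion involves $N$, and $A_\s$ is the coefficient for $(\s(1),\ldots,\s(N-1))\in\mathbb B_{N-1}$. In these terms the $\x_N$-integral gives $\delta_{x_N,y_N}$, and what remains is $G$ for the first $N-1$ particles. The induction hypothesis now gives (\ref{free}).

Suppose that $D\ne0$. By (\ref{free}) every nonzero entry has $y_N\le x_{N-1}<x_N$, so we may choose one, $D(Y,X)$, for which $x_N-y_N$ is least. Step 3 gives $QD=DQ$, and the $(Y+e_N,X)$ entry of this identity is
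\[\sum_ZQ(Y+e_N,Z)\,D(Z,X)=\sum_ZD(Y+e_N,Z)\,Q(Z,X).\]
By minimality a nonzero term on the left has $z_N\le y_N$, which forces $Z=Y$. A nonzero term on the right has $z_N\ge x_N+1$, which forces $Z=X+e_N$. Both jumps have rate $q\ne0$, and so
\[D(Y,X)=D(Y+e_N,\,X+e_N).\]
The new entry has the same value of $x_N-y_N$, so we may repeat. Thus $D(Y+me_N,X+me_N)\ne0$ for all $m\ge0$, which contradicts (\ref{free}) once $y_N+m>x_{N-1}$. Hence $G=I$, and (\ref{main}) holds for $p>0$.

Finally, each $j$ with $\s(j)<0$ brings $j-1$ factors (\ref{k3}), each containing $1/p$. It also brings the factor $\tau^{x_j}$, and $x_j\ge j-1$. So the integrand extends continuously to $p=0$, and that case follows by letting $p\to0$. \hfill$\Box$

\medskip
We close with two other cases covered by the same argument. For ASEP on $\Z$, sum over $\SN$ instead of $\BN$. Only the factors (\ref{k2}) occur, so Step 2 is immediate, and there is no wall in Steps 1 and 3. What is left proves the large-contour form of \cite[Theorem 2.1]{TW1} without crossing any pole of an $S$-factor.

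Next let particles enter an empty site $0$ at rate $\alpha$, and let $X$ and $Y$ both have $N$ particles, as in \cite{GGGMW}. The transition probability is then an entry of $e^{-\alpha t}e^{tQ'}$, where $Q'$ is $Q$ with $\alpha$ added to the diagonal entries having $x_1=0$. Put $\kappa=1+\alpha/q$, take $g(\x)=(\x-\kappa)/(\x-\tau/\x)$ and $r(\x)=g(\x)/g(\tau/\x)$, and enlarge $\rho$ so that $\kappa\notin\Omega$. The wall factors in Steps 1 and 3 become $\tau/\x_1-\kappa$ and $\x_1-\kappa$, and Steps 2 and 4 are unchanged. So the probability is $e^{-\alpha t}$ times the right side of (\ref{main}) with the new $r$.

\begin{thebibliography}{9}

\bibitem{BCPS} A. Borodin, I. Corwin, L. Petrov and T. Sasamoto, {\it Spectral theory for interacting particle systems solvable by coordinate Bethe ansatz}, Commun. Math. Phys. {\bf 339} (2015), 1167--1245.

\bibitem{GGGMW} A. Garbali, C. Gazi, J. de Gier, W. Mead and M. Wheeler, {\it On transition probabilities for the ASEP on the half-line}, arXiv:2611.12258.

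\bibitem{Ga} M. Gaudin, {\it Boundary energy of a Bose gas in one dimension}, Phys. Rev. A {\bf 4} (1971), 386--394.

\bibitem{GL} I. M. Gelfand and B. M. Levitan, {\it On the determination of a differential equation from its spectral function}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 15} (1951), 309--360.

\bibitem{GMRW} J. de Gier, W. Mead, D. Remenik and M. Wheeler, {\it Pfaffian transition probability and correlation kernel of TASEP in half-space}, arXiv:2512.02286.

\bibitem{HO} G. J. Heckman and E. M. Opdam, {\it Yang's system of particles and Hecke algebras}, Ann. of Math. {\bf 145} (1997), 139--173.

\bibitem{TW1} C. A. Tracy and H. Widom, {\it Integral formulas for the asymmetric simple exclusion process}, Commun. Math. Phys. {\bf 279} (2008), 815--844; erratum, {\bf 304} (2011), 875--878; arXiv:0704.2633.

\bibitem{TW} C. A. Tracy and H. Widom, {\it The Bose gas and asymmetric simple exclusion process on the half-line}, J. Stat. Phys. {\bf 150} (2013), 1--12; arXiv:1205.4054.

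\end{thebibliography}
\end{document}
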